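\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\sv}{\mathsf v}
\newcommand{\rmd}{\mathrm d}
\newcommand{\av}{\mathrm{av}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Lip}{Lip}

\title{Convergence of unadjusted Hamiltonian Monte Carlo\\ for mean-field models up to the phase transition}
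\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when unadjusted Hamiltonian Monte Carlo, applied to a mean-field model, converges exponentially fast with constants and step sizes that do not depend on the number of particles. This happens if and only if the mean-field free energy has exactly one critical point and this point is non-degenerate. The interaction need not be weak, and the potentials need only two bounded derivatives. For weak interactions we also obtain an explicit contraction rate, valid for every step size and for durations limited only by the Lipschitz constant of the force.
\end{abstract}

\section{Introduction}

Hamiltonian Monte Carlo (HMC) \cite{DKPR} samples from $\mu(\rmd x)\propto e^{-U(x)}\rmd x$ by drawing a Gaussian velocity, following the Hamiltonian dynamics for a duration $T$, and repeating. Unadjusted HMC replaces the dynamics by the velocity Verlet scheme with step size $h$ and makes no Metropolis correction. Its kernel $\pi_h$ has its own invariant measure $\mu_h$, and one wants to know how fast $\mu_h$ is approached in high dimension.

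Synchronous couplings answer this question for strongly convex $U$ \cite{CV}. A coupling for non-convex $U$ was found in \cite{BEZ}, but its rate degenerates for mean-field potentials
\begin{equation}\label{eq:U}
U(x)=\sum_{i=1}^n\Big(V(x^i)+\frac{\epsilon}{n}\sum_{j\ne i}W(x^i-x^j)\Big),\qquad x^i\in\R^d,
\end{equation}
as $n\to\infty$. Bou-Rabee and Schuh \cite{BS} coupled the particles one by one and proved
\begin{equation}\label{eq:old}
\W_{\ell^1}(\delta_x\pi_h^m,\delta_y\pi_h^m)\le Me^{-cm}\,\ell^1(x,y),\qquad \ell^1(x,y)=\sum_i|x^i-y^i|,
\end{equation}
with $M$ and $c$ \emph{dimension-free}, that is, independent of $n$. Here $\W_{\ell^1}$ is the Kantorovich distance based on $\ell^1$. Suppose that $\nabla V$ and $\nabla W$ have Lipschitz constants $L$ and $\tilde L$, and that $V$ is $K$-convex at distances beyond $R$. Put $\tilde R=8R\sqrt{(L+K)/K}$. The main theorem of \cite{BS} requires
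\[
LT^2\lesssim\min\Big(1,\frac KL,\frac1{L\tilde R^2}\Big),\qquad h\lesssim\frac{KT}{L},\qquad \epsilon\tilde L\lesssim K^2(\tilde R+T)^2e^{-5\tilde R/T},
\]
and gives $c=KT^2e^{-5\tilde R/(4T)}/156$. Phase transitions make some restriction on $\epsilon$ unavoidable, but they may occur only at far larger values.

Later coupling results relax some of these conditions. The condition $LT^2\lesssim K/L$ is dropped in \cite{BS2} under a co-coercivity assumption. Chak and Monmarch\'e \cite{CM} remove $1/T$ from the exponent for a general potential, while keeping a bound on $T$ in terms of the radius of non-convexity. Kinetic Langevin schemes are treated in \cite{SW}. As far as we know, the dimension-free estimates of type \eqref{eq:old} for such samplers all need convexity or a small interaction.

Our main result gives the exact range of dimension-free convergence. Assume that the interaction does not cancel the confinement at infinity, and that $(L+4\epsilon\tilde L)T^2\le1/4$. Then the estimate
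\begin{equation}\label{eq:new}
\W_{\ell^1}(\delta_x\pi_h^m,\delta_y\pi_h^m)\le Me^{-cm}\,(1+\|x\|+\|y\|)^p\,\ell^1(x,y),\qquad \|x\|^2=\frac1n\sum_i|x^i|^2,
\end{equation}
holds for all $n$ and all $h\le h_0$, with dimension-free $M,c,p,h_0$, \emph{if and only if} the free energy has a unique critical point and this point is non-degenerate (Theorem~\ref{thm:main}). The same condition is equivalent to dimension-free exponential convergence to $\mu_h$. The weight in \eqref{eq:new} involves only the second moment per particle, and it cannot be omitted (Proposition~\ref{prop:weight}). For example, take a mixture of two unit Gaussians centred at $\pm\alpha$, $\alpha>1$, with harmonic attraction. The range is then exactly $\epsilon<1/(2\alpha^2-2)$, whereas \cite{BS} needs $\epsilon$ to be exponentially small in $\alpha^2$.

The constants in \eqref{eq:new} come from a compactness argument. They depend on $V,W,\epsilon,d,T$, and we have no formula for them. For weak interactions we give explicit constants and no weight (Theorem~\ref{thm:explicit}). That theorem covers all parameters allowed in \cite{BS} with a larger rate. It needs no condition on $h$, and no condition on $T$ involving $K$ or $R$.

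The proof of \eqref{eq:new} distinguishes two kinds of perturbation. A displacement of one particle is absorbed by a coupling, at the price of displacing each other particle by $O(1/n)$. A displacement spread over all particles follows the linearized mean-field dynamics, which is stable near a non-degenerate minimizer. We turn this stability into an $\ell^1$ bound by moving the Gaussian velocities along divergence-free vector fields.

\subsection*{Other work on mean-field models beyond weak interaction}
If $\mu$ satisfies a log-Sobolev inequality, then exact HMC converges in entropy \cite{Mon22}. So does unadjusted HMC, up to a discretization error and for smoother potentials \cite{CDMS}. Log-Sobolev inequalities that are uniform in $n$ are linked to the absence of phase transitions in \cite{DGPS}. They are known for flat-convex energies \cite{CNZ,Wang} and under criteria on the free energy \cite{BBD}. Monmarch\'e \cite{Mon26} recently derived them from a Polyak--{\L}ojasiewicz inequality and uniqueness of the minimizer, when the non-convex part of the energy is finite-dimensional. Together these results bring unadjusted HMC into a neighbourhood of $\mu$. They do not give convergence to $\mu_h$, and they do not compare two copies of the chain.

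For diffusions, linear stability of the mean-field limit is used in \cite{Cor,DT,CC} to prove local convergence, uniform-in-time propagation of chaos, and confinement over exponentially long times. Our splitting of the linearized dynamics into a one-particle part and a field is inspired by these works.

\subsection*{Outline}
Section~\ref{sec:prelim} sets up the model and the coupling, and Section~\ref{sec:results} states the results. Section~\ref{sec:est} collects the estimates that we need. They are proved in Section~\ref{sec:estproofs}, and the main results in Section~\ref{sec:proofs}. The appendix contains the counterexample.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hamiltonian Monte Carlo method}
Fix $T>0$. We call $h$ \emph{admissible} if $h=0$ or $T/h\in\mathbb N$. Let $\lambda_0$ be Lebesgue measure, and let $\lambda_h=\frac h2\delta_0+h\sum_{k\ge1}\delta_{kh}$ for $h>0$. Define $q_t=q_t(x,v)$ for $t\in[0,T]$ by
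\begin{equation}\label{eq:flow}
q_t=x+tv-\int_{[0,t]}(t-s)\nabla U(q_s)\,\lambda_h(\rmd s).
\end{equation}
For $h=0$ this is the Hamiltonian flow. For $h>0$ it interpolates the velocity Verlet positions. Note that $\int_{[0,t]}(t-s)\lambda_h(\rmd s)\le T^2/2$, with equality at $t=T$.

We write $\gamma$ for the standard normal law, or its density, in any dimension. The kernel $\pi_h(x,\cdot)$ is the law of $q_T(x,\xi)$ with $\xi\sim\gamma$. We denote the chain by $(\bX_m)$.

\subsection{Mean-field particle model}
Let $U$ be given by \eqref{eq:U} with $\epsilon\ge0$. Put $\Psi(\sx)=\epsilon(W(\sx)+W(-\sx))$, so that
\[
\nabla_iU(x)=\nabla V(x^i)+\frac1n\sum_j\nabla\Psi(x^i-x^j).
\]

\begin{assumption}\label{as:lip}
$V,W\in C^2(\R^d)$, and $L=\sup\|\nabla^2V\|$ and $\tilde L=\sup\|\nabla^2W\|$ are finite.
\end{assumption}

\begin{assumption}\label{as:conv}
There are $R\ge0$ and $K>K'\ge0$ such that, whenever $|\sx-\sy|\ge R$,
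\[
(\sx-\sy)\cdot(\nabla V(\sx)-\nabla V(\sy))\ge K|\sx-\sy|^2,\qquad
(\sx-\sy)\cdot(\nabla\Psi(\sx)-\nabla\Psi(\sy))\ge-K'|\sx-\sy|^2.
\]
\end{assumption}

The second inequality always holds with $K'=2\epsilon\tilde L$. If $W$ is convex or has a bounded gradient, it holds for every $\epsilon$ with $K'=K/2$, after enlarging $R$. We set
\[
\kappa=K-K',\qquad J=2\epsilon\tilde L,\qquad \Lambda=L+2J,\qquad \theta=\tfrac47\Lambda T^2.
\]
\emph{Throughout the paper, Assumptions~\ref{as:lip} and~\ref{as:conv} hold, $h$ is admissible, and}
\begin{equation}\label{eq:T}
\Lambda T^2\le1/4.
\end{equation}
In particular $\kappa\le\Lambda$ and $\theta\le1/7$. The letter $C$ denotes constants that do not depend on $n$ or $h$.

Let $\mathcal P_2$ be the set of probability measures on $\R^d$ with finite second moment. Unless stated otherwise, convergence in $\mathcal P_2$ refers to the $L^1$-Wasserstein distance $\W_1$. Let $\sigma_x=\frac1n\sum_i\delta_{x^i}$. The free energy is
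\[
\F(\sigma)=\int V\,\rmd\sigma+\frac12\iint\Psi(\sx-\sy)\,\sigma(\rmd\sx)\sigma(\rmd\sy)+\int\sigma\log\sigma.
\]
A measure $\bar\mu\in\mathcal P_2$ is a \emph{critical point} if $\bar\mu\propto e^{-V-\Psi*\bar\mu}$. At least one exists, by Lemma~\ref{lem:energy} below. Writing $H$ for relative entropy, a critical point satisfies
\begin{equation}\label{eq:expand}
\F(\sigma)-\F(\bar\mu)=H(\sigma|\bar\mu)+\frac12\iint\Psi(\sx-\sy)\,(\sigma-\bar\mu)(\rmd\sx)\,(\sigma-\bar\mu)(\rmd\sy).
\end{equation}

Equip $L^2(\bar\mu)$, modulo constants, with the covariance $\langle\cdot,\cdot\rangle$ as inner product. For centred $\chi$ let $\K\chi=\Psi*(\chi\bar\mu)$. Since $\bar\mu$ has Gaussian tails, $\K$ is symmetric and Hilbert--Schmidt. Its range consists of Lipschitz $C^1$ functions, because
\[
\nabla\K\chi(\sx)=\int(\nabla\Psi(\sx-\sy)-\nabla\Psi(\sx))\chi(\sy)\,\bar\mu(\rmd\sy).
\]
By \eqref{eq:expand}, $I+\K$ is the Hessian of $\F$ at $\bar\mu$. The condition in our main theorem is the following.
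\begin{quote}
\textbf{(S)} $\F$ has exactly one critical point $\bar\mu$, and $\langle\chi,(I+\K)\chi\rangle>0$ for all $\chi\ne0$.
\end{quote}
As $\K$ is compact, (S) implies that $I+\K$ has a bounded inverse.

\subsection{Construction of coupling}\label{sec:coupling}
Let
\[
\bar R=R\max\big(7/6,\;2\Lambda T/\sqrt\kappa\big).
\]
Consider two copies of one particle, at $\sx$ and $\sy$. Put $z=\sx-\sy$ and $r=|z|$. Let $\xi\sim\gamma$, and let $\mathcal U$ be independent and uniform on $[0,1]$. If $r\ge\bar R$ or $r=0$, set $\eta=\xi$. Otherwise let $e=z/r$ and
\begin{equation}\label{eq:coupling}
\eta=\begin{cases}\xi+z/T&\text{if }\mathcal U\le\exp\big(-\frac rT(e\cdot\xi+\frac r{2T})\big),\\ \xi-2(e\cdot\xi)e&\text{otherwise.}\end{cases}
\end{equation}
This is the coupling of \cite[Section 2.3]{BEZ} with the shift $z/T$, and $\eta\sim\gamma$. We write $\hat r=|z+T(\xi-\eta)|$ for the distance after free motion. As in \cite{BS}, coupling each particle independently in this way gives a coupling $(\bX(x,y),\bY(x,y))$ of $\pi_h(x,\cdot)$ and $\pi_h(y,\cdot)$.

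\section{Main results}\label{sec:results}

\subsection{Explicit contraction rate for weak interactions}
Define
\[
a=8\Lambda(\bar R+3T),\qquad \beta=\tfrac14e^{-a\bar R},\qquad f(r)=\frac{1-e^{-ar}}{a}+\beta r,\qquad \rho(x,y)=\sum_if(|x^i-y^i|).
\]
Metrics of this form go back to \cite{Eb}. The function $f$ is concave and $\beta\le f'\le5/4$. Hence $\beta\ell^1\le\rho\le\frac54\ell^1$.

\begin{theorem}[Contractivity for all step sizes]\label{thm:explicit}
If $\epsilon\tilde L\le\kappa e^{-a\bar R}/105$, then for all $n$, all admissible $h$ and all $x,y\in\R^{dn}$,
\[
\E\,\rho(\bX(x,y),\bY(x,y))\le(1-c)\rho(x,y),\qquad c=\tfrac1{40}\kappa T^2e^{-a\bar R}.
\]
Consequently \eqref{eq:old} holds with this $c$ and $M=5e^{a\bar R}$.
\end{theorem}
The proof is in Section~\ref{sec:pf1}.

\begin{remark}
Under the hypotheses of the main theorem of \cite{BS}, take $K'=2\epsilon\tilde L$. Then \eqref{eq:T} holds, and
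\[
\kappa\ge\tfrac23K,\qquad \bar R\le\sqrt3R,\qquad a\bar R\le\frac{11R}{T}\le\frac{5\tilde R}{4T},\qquad \epsilon\tilde L\le10^{-8}Ke^{-3\tilde R/T}.
\]
So Theorem~\ref{thm:explicit} applies and gives a larger rate. Its exponent stays bounded as $T\to0$, and is of order $1+\Lambda R^2$ whenever $\Lambda T^2\lesssim\kappa/\Lambda$.
\end{remark}

\subsection{The exact range of dimension-free convergence}
For each $n$ and $h$, the kernel $\pi_h$ has a unique invariant measure $\mu_h$ (Lemma~\ref{lem:system}), and $\mu_0=\mu$.

\begin{theorem}[Convergence up to the phase transition]\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(a)] Condition (S) holds.
\item[(b)] There are $M,c,h_0>0$ and $p\ge1$ such that \eqref{eq:new} holds for all $n$, all $h\le h_0$, all $m\ge0$ and all $x,y\in\R^{dn}$.
\item[(c)] There are $M,c,h_0>0$ such that for all $n$, all $h\le h_0$, all $m\ge0$ and all initial laws $\nu$,
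\begin{equation}\label{eq:equil}
\W_{\ell^1}(\nu\pi_h^m,\mu_h)\le Me^{-cm}\Big(n+\int|x|^2\,\nu(\rmd x)\Big).
\end{equation}
\item[(d)] There are $M,c>0$ such that \eqref{eq:equil} holds for all $m$ and $\nu$, along some sequence $(n_j,h_j)$ with $n_j\to\infty$ and $h_j\to0$. The choice $h_j=0$ is allowed.
\end{enumerate}
\end{theorem}
The proof is in Sections~\ref{sec:pf2} and~\ref{sec:pf3}. It is natural to ask whether (S) also implies the unweighted bound \eqref{eq:old}. It does not, because a cloud of particles far from the origin can have a phase transition of its own.

\begin{proposition}[The weight is necessary]\label{prop:weight}
There is a model with $d=1$ that satisfies (S), for which exact HMC does not satisfy \eqref{eq:old} with any dimension-free $M,c>0$.
\end{proposition}
The example is given in Appendix~\ref{app}.

\begin{example}
Suppose that the double integral in \eqref{eq:expand} is non-negative for all signed measures of mass zero. Then each critical point is the strict global minimizer, and $\K\ge0$, so (S) holds. This covers $W(\sx)=e^{-|\sx|^2}$ for \emph{every} $\epsilon$. It also covers the harmonic repulsion $W(\sx)=-|\sx|^2/2$ for all $\epsilon<K/2$.
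\end{example}

\begin{example}
Let $d=1$, $V(\sx)=\sx^2/2-\log\cosh(\alpha\sx)$ and $W(\sx)=\sx^2/2$. Put $s=1+2\epsilon$. A critical point with mean $b$ is proportional to $e^{-s\sx^2/2+2\epsilon b\sx}\cosh(\alpha\sx)$. Computing its mean gives $b=\alpha\tanh(2\epsilon\alpha b/s)$, whose only solution is $b=0$ exactly when $2\epsilon\alpha^2\le s$. At $b=0$, the only non-zero eigenvalue of $\K$ is $-2\epsilon(1/s+\alpha^2/s^2)$. Hence (S) holds if and only if $2\epsilon(\alpha^2-1)<1$.
\end{example}

\begin{remark}
Exact HMC is reversible, so \eqref{eq:old} or \eqref{eq:equil} with $h=0$ gives it a spectral gap of at least $1-e^{-c}$. In stationarity, $\E|g(q_T)-g(q_0)|^2\le T^2\int|\nabla g|^2\rmd\mu$. Therefore
\[
(1-e^{-c})\Var_\mu(g)\le\frac{T^2}2\int|\nabla g|^2\,\rmd\mu.
\]
Thus (S) implies a Poincar\'e inequality that is uniform in $n$, with no rank condition on the interaction. The same inequality, applied to a double well with a barrier of order $LR^2$, shows that an exponent of order $LR^2$ in Theorem~\ref{thm:explicit} cannot be avoided.
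\end{remark}

\subsection{Bounds for the distance to the target measure}
The bias bounds of \cite{BS} extend to the whole range.

\begin{corollary}[Asymptotic bias]\label{cor:bias}
Assume (S). Then $\W_{\ell^1}(\mu,\mu_h)\le Chn$ for all $n$ and all $h\le h_0$. If $V$ and $W$ have bounded third derivatives, then $\W_{\ell^1}(\mu,\mu_h)\le Ch^2n$.
\end{corollary}
The proof is in Section~\ref{sec:pf4}. Combined with \eqref{eq:equil}, the corollary bounds the bias of an observable $g(x)=\frac1n\sum_i\hat g(x^i)$ with $\Lip(\hat g)\le1$. With bounded third derivatives,
\[
|\E_x\,g(\bX_m)-\mu(g)|\le Me^{-cm}(1+\|x\|^2)+Ch^2,
\]
uniformly in $n$.

\section{Estimates for the dynamics}\label{sec:est}

\subsection{Deviation from free dynamics}

\begin{lemma}\label{lem:free}
Let $z_t=z+tw-\int_{[0,t]}(t-s)\Delta_s\,\lambda_h(\rmd s)$ be a continuous path in a Banach space with norm $N$. If $N(\Delta_s)\le\Lambda N(z_s)+\delta$ for all $s$, then
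\[
\max_{t\le T}N(z_t-z-tw)\le\theta\max\big(N(z),N(z+Tw)\big)+\tfrac47T^2\delta.
\]
\end{lemma}

With $z=x-y$ and $\ell^1(z)=\sum_i|z^i|$, we have
\[
|\nabla_jU(x)-\nabla_jU(y)|\le(L+J)|z^j|+\frac Jn\ell^1(z).
\]
So $\nabla U$ is $\Lambda$-Lipschitz for the Euclidean norm, for $\ell^1$, and for
\[
N_i(z)=|z^i|+(n-1)\max_{j\ne i}|z^j|\ \ge\ \ell^1(z).
\]
Lemma~\ref{lem:free} therefore applies in these norms, with $\delta=0$, to the difference of two solutions of \eqref{eq:flow}.

We record two consequences. First, $v\mapsto q_T(x,v)$ is a bi-Lipschitz $C^1$ diffeomorphism, since it differs from $Tv$ by a map with Lipschitz constant $T/7$. This holds for every time-dependent potential with Hessian bounded by $\Lambda$. Second, write
\[
|\nabla g|_\infty=\max_i|\nabla_ig|,\qquad |\nabla g|_\av=\frac1n\sum_i|\nabla_ig|,
\]
and call $g$ a \emph{test function} if it is $C^1$ with bounded gradient. Then $\pi_hg$ is again a test function, and
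\begin{equation}\label{eq:grad}
|\nabla\pi_hg|_\infty\le\tfrac87\,\pi_h|\nabla g|_\infty.
\end{equation}

\subsection{Bounds for a single particle}
Let $\mathcal C(\kappa,R)$ be the class of $C^2$ functions $\phi$ such that $\|\nabla^2\phi\|\le\Lambda$ and
\[
(\sx-\sy)\cdot(\nabla\phi(\sx)-\nabla\phi(\sy))\ge\kappa|\sx-\sy|^2\qquad\text{for }|\sx-\sy|\ge R.
\]
It contains $V+\Psi*\sigma$ whenever $\sigma\ge0$ has mass at most one and a finite second moment. The next lemma holds in any dimension, for any $R\ge0$ and $\kappa\in(0,\Lambda]$.

\begin{lemma}\label{lem:one}
Couple $\xi$ and $\eta$ as in Section~\ref{sec:coupling}, and put
\[
r^+=(1-\kappa T^2/4)\,r\quad\text{if }r\ge\bar R,\qquad r^+=(1+\theta)\hat r+\theta r\quad\text{if }r<\bar R.
\]
\begin{enumerate}
\item[(a)] Replace $U$ in \eqref{eq:flow} by potentials $\phi_s\in\mathcal C(\kappa,R)$ whose gradients are continuous in $s$. They may depend on $\xi$ and $\eta$. The solutions started from $(\sx,\xi)$ and $(\sy,\eta)$ are at distance at most $r^+$ at time $T$.
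\item[(b)] We have $\E\hat r=r$, $\ \hat r\le r+2T|\xi|$ and $\E[\hat r\,|\,\xi]\le2(1+|\xi|)^2r$.
\item[(c)] We have $\E f(r^+)\le f(r)-\frac14\beta\kappa T^2r$.
\end{enumerate}
\end{lemma}

Put $M_1=5/(4\beta)$ and $c_1=\beta\kappa T^2/5$. By (a) and (c), the HMC kernel $P$ of a fixed potential in $\mathcal C(\kappa,R)$ satisfies
\begin{equation}\label{eq:P}
\Lip(P^m\varphi)\le M_1e^{-c_1m}\Lip(\varphi).
\end{equation}

\subsection{Bounds for the particle system}

\begin{lemma}\label{lem:system}
\begin{enumerate}
\item[(a)] Let $z_s$ be the difference of two solutions of \eqref{eq:flow} whose $i$-th velocities are coupled as in Section~\ref{sec:coupling}. Let $r^{i,+}$ be the variable $r^+$ of particle $i$. Then
\[
|z^i_T|\le r^{i,+}+\frac{4JT^2}{7n}\max_{s\le T}\ell^1(z_s).
\]
\item[(b)] For each fixed $n$, \eqref{eq:old} holds with constants that depend on $n$ but not on $h$. In particular, $\pi_h$ has a unique invariant measure $\mu_h$.
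\item[(c)] With $c_0=\kappa T^2/8$ and a constant $C_0$ independent of $n$ and $h$,
\[
\|q_T(x,v)\|\le(1-c_0)\|x\|+C_0(1+\|v\|).
\]
In particular, each moment of $\|x\|$ under $\mu_h$ is bounded uniformly in $n$ and $h$.
\end{enumerate}
\end{lemma}

\begin{lemma}[One displaced particle]\label{lem:tagged}
For each $k\ge1$ there is a constant $C_k$ with the following property. Let $x$ and $y$ differ only in particle $i$, by a distance $s\le1$. Let $\xi=(\xi_0,\dots,\xi_{k-1})$ be the velocities of the chain started at $x$, and put $\Xi=C_k\prod_{l<k}(1+|\xi^i_l|)^2$. Then the chains started at $x$ and $y$ can be coupled so that
\[
\E|\bX^i_k-\bY^i_k|\le\Big(M_1e^{-c_1k}+\frac{C_k}n\Big)s,\qquad N_i(\bX_k-\bY_k)\le\Xi,\qquad \E[N_i(\bX_k-\bY_k)\,|\,\xi]\le s\,\Xi.
\]
\end{lemma}

\subsection{The mean-field limit}
For integrable random vectors $q,z$ in $\R^d$, let $(q',z')$ be an independent copy and let $\E'$ integrate over this copy. Define
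\[
\mathbf F(q)=\nabla V(q)+\E'\nabla\Psi(q-q'),\qquad \mathbf A(q)z=\nabla^2V(q)z+\E'[\nabla^2\Psi(q-q')(z-z')].
\]
The map $\mathbf F$ is $\Lambda$-Lipschitz on $L^1$. The operator $\mathbf A(q)$ has norm at most $\Lambda$ on $L^1$, $L^2$ and $L^\infty$, and it is symmetric on $L^2$.

Take random \emph{data} $(x,v,\xi,u)$ with $x,v\in\R^d$ and $\xi,u\in(\R^d)^k$. Put $(X_0,Z_0)=(x,v)$. In step $l=0,\dots,k-1$, solve
\begin{equation}\label{eq:system}
\begin{aligned}
q_t&=X_l+t\xi_l-\int_{[0,t]}(t-s)\mathbf F(q_s)\,\lambda_h(\rmd s),\\
z_t&=Z_l+tu_l-\int_{[0,t]}(t-s)\mathbf A(q_s)z_s\,\lambda_h(\rmd s),
\end{aligned}
\end{equation}
and set $(X_{l+1},Z_{l+1})=(q_T,z_T)$. The solution exists and is unique by Picard iteration. Its law depends only on $h$ and on the law of the data.

If the data are uniform on $n$ points $(x^j,v^j,\xi^j,u^j)$, then $X_k$ lists the particles of $\bX_k$, and $Z_k$ lists those of the derivative of $\bX_k$ in the direction $(v,u)$. If $h=0$ and $(x,\xi_0)\sim\sigma\otimes\gamma$, we write $p_t=\dot q_t$ and $\T\sigma=\Law(q_T)$. The map $\T$ is one step of nonlinear HMC \cite{BS2}. It fixes every critical point.

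\begin{lemma}[Law of large numbers]\label{lem:lln}
\begin{enumerate}
\item[(a)] If the laws of the data converge in $\W_1$ and $h\to0$, then the law of $(X_k,Z_k)$ converges in $\W_1$. For $h=0$, so does the law of $(q_T,p_T)$.
\item[(b)] There is $B_0$ such that the following holds for $B\ge B_0$ and $k\ge1$. Let $n\to\infty$ and $h\to0$, and start the chain at points $x$ with $\|x\|\le B$ and $\sigma_x\to\sigma$. Then $\sigma_{\bX_k}\to\T^k\sigma$ in probability, and $\mathbb P(\|\bX_k\|\le B-1)\to1$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Dissipation of free energy]\label{lem:energy}
For $\sigma\in\mathcal P_2$ let $D(\sigma)=H(\Law(q_T,p_T)\,|\,\T\sigma\otimes\gamma)$.
\begin{enumerate}
\item[(a)] $\F(\T\sigma)$ is finite. If $\F(\sigma)$ is finite, then $\F(\sigma)-\F(\T\sigma)=D(\sigma)$.
\item[(b)] $\W_1(\T^2\sigma,\sigma)\le2T\sqrt{D(\sigma)}$.
\item[(c)] The sequence $(\T^m\sigma)$ is relatively compact, and all its limit points are critical points.
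\end{enumerate}
\end{lemma}

\subsection{Bounds near equilibrium}

\begin{lemma}[Linear stability]\label{lem:linear}
Assume (S). In \eqref{eq:system} let $h=0$, $u=0$, $x\sim\bar\mu$ and $|v|\le1$, and let $\xi\sim\gamma$ be independent of $(x,v)$. With $(q_t,z_t)$ the solution in step $l$, put
\[
E_l=\sup_{t\le T,\ \sy\in\R^d}\big|\E[\nabla^2\Psi(\sy-q_t)z_t]\big|.
\]
Then $E_l\le Ce^{-c_2l}$, where $C$ and $c_2>0$ do not depend on the law of $(x,v)$.
\end{lemma}

For a fixed $B$, let $\G_n(\sigma,\delta)=\{x\in\R^{dn}:\|x\|\le B,\ \W_1(\sigma_x,\sigma)\le\delta\}$.

\begin{lemma}[Displacements spread over all particles]\label{lem:spread}
Assume (S). For all $B,\alpha>0$ there are $k\ge1$ and $\delta>0$ such that
\[
|\nabla\pi_h^kg|_\av(x)\le\alpha\,\big(\pi_h^k|\nabla g|_\infty^2(x)\big)^{1/2}
\]
for all $n\ge1/\delta$, $h\le\delta$, $x\in\G_n(\bar\mu,\delta)$ and all test functions $g$.
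\end{lemma}

\section{Proof of results from Section \ref{sec:est}}\label{sec:estproofs}

\begin{proof}[Proof of Lemma~\ref{lem:free}]
Let $A$ be the left-hand side and $A'=\max(N(z),N(z+Tw))$. By convexity, $N(z_s)\le A+A'$. Hence $A\le\frac{T^2}2(\Lambda(A+A')+\delta)$. The claim follows since $\Lambda T^2/2\le1/8$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
(a) For $r<\bar R$ this is Lemma~\ref{lem:free}. For $r\ge\bar R$ we use co-coercivity, as in \cite{CV}. We first show that it holds on $\mathcal C(\kappa,R)$ up to an additive constant.

For a unit vector $e$, the function $t\mapsto e\cdot(\nabla\phi(\sx+te)-\nabla\phi(\sx))$ is $\Lambda$-Lipschitz, vanishes at $0$, and is non-negative on $[R,\infty)$. Integrating it gives
\[
d_\phi(\sy,\sx):=\phi(\sy)-\phi(\sx)-\nabla\phi(\sx)\cdot(\sy-\sx)\ge-\Lambda R^2/4.
\]
With $\Delta=\nabla\phi(\sy)-\nabla\phi(\sx)$, Taylor's formula yields
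\[
-\Lambda R^2/4\le d_\phi(\sy-\Delta/\Lambda,\sx)\le d_\phi(\sy,\sx)-|\Delta|^2/(2\Lambda).
\]
Adding the same bound with $\sx$ and $\sy$ exchanged, we obtain
\begin{equation}\label{eq:coco}
|\Delta|^2\le\Lambda(\sy-\sx)\cdot\Delta+\Lambda^2R^2/2.
\end{equation}

Now let $z_s$ and $\Delta_s$ be the differences of the positions and of the gradients. Put
\[
S=\int_{[0,T]}(T-s)|\Delta_s|\,\lambda_h(\rmd s),\qquad S'=\int_{[0,T]}(T-s)\,z_s\cdot\Delta_s\,\lambda_h(\rmd s).
\]
Lemma~\ref{lem:free} gives $|z_s|\ge\frac67r\ge R$, so $S'\ge\frac{18}{49}\kappa T^2r^2$. Since $|z_s-z|\le S$, we have $|z_T|^2\le r^2-2S'+3S^2$. By Cauchy--Schwarz, \eqref{eq:coco} and \eqref{eq:T},
\[
3S^2\le\tfrac38S'+\tfrac38\Lambda^2T^4R^2\le\tfrac38S'+\tfrac3{32}\kappa T^2r^2,
\]
where the last step uses $r\ge2\Lambda TR/\sqrt\kappa$. As $\frac{13}8\cdot\frac{18}{49}-\frac3{32}>\frac12$, we get $|z_T|^2\le(1-\kappa T^2/2)r^2$.

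(b) We may assume $0<r<\bar R$. In the first case of \eqref{eq:coupling}, $\hat r=0$. In the second, $\hat r=r+2Te\cdot\xi>0$. On $(0,\infty)$, the density of $\hat r$ is therefore the difference of the normal densities with variance $4T^2$ and means $r$ and $-r$. By the reflection principle, $\hat r$ has the law of $Y_1$, where $Y$ is a Brownian motion with variance parameter $4T^2$, started at $r$ and absorbed at $0$. Hence $\E\hat r=r$.

The bound $\hat r\le r+2T|\xi|$ is clear, and it gives the last claim when $r>T$. When $r\le T$, the second case of \eqref{eq:coupling} has conditional probability at most $\frac rT(|\xi|+\frac12)$. So $\E[\hat r|\xi]\le r+2r|\xi|(|\xi|+\frac12)$.

(c) For $r\ge\bar R$ use $f'\ge\beta$. For $r<\bar R$ put
\[
\varrho=\bar R+T,\qquad b=(1+\theta)a,\qquad \delta=5\theta a,\qquad \omega(y)=\varrho(1-e^{-y/\varrho}).
\]
On $[0,\infty)$ we have $0\le\omega\le\varrho$, $0\le\omega'\le1$ and $\omega''\ge-1/\varrho$. Also $b-\delta\ge\frac37a$ and $\omega(r)\ge\frac35r$. For $t\in[0,1]$, the function $F(t,y)=\exp(-by+\delta(1-t)\omega(y))$ satisfies
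\[
\frac{\partial_tF+2T^2\partial_y^2F}{F}\ge-\delta\varrho+2T^2\Big(\frac9{49}a^2-\frac\delta\varrho\Big)=aT^2\Big(\frac{18}{49}a-\frac{20}7\Lambda\Big(\varrho+\frac{2T^2}\varrho\Big)\Big)\ge0,
\]
because $\varrho+2T^2/\varrho\le\bar R+3T$. Since $F(t,0)=1$, It\^o's formula shows that $F(t,Y_t)$ is a submartingale. Thus $\E e^{-b\hat r}\ge F(0,r)\ge e^{-br+3\theta ar}$, and so
\[
\E e^{-ar^+}\ge e^{-ar+\theta ar}\ge e^{-ar}(1+\theta ar).
\]
Using $\E r^+=(1+2\theta)r$ and $e^{-ar}\ge4\beta$, we conclude that
\[
\E f(r^+)-f(r)\le-\theta re^{-ar}+2\beta\theta r\le-2\beta\theta r\le-\tfrac14\beta\kappa T^2r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:system}]
(a) Call the two solutions $x_s$ and $y_s$, and let $\phi_s=V+\frac1n\sum_{j\ne i}\Psi(\cdot-x^j_s)\in\mathcal C(\kappa,R)$. The particle $x^i_s$ moves in the potentials $\phi_s$. The particle $y^i_s$ does too, up to a force of size at most $\frac Jn\ell^1(z_s)$. Let $\tilde y_s$ move exactly in the potentials $\phi_s$, with the initial position and velocity of $y^i_s$. Lemma~\ref{lem:one}(a) bounds $|x^i_T-\tilde y_T|$, and Lemma~\ref{lem:free} bounds $|\tilde y_T-y^i_T|$.

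(b) For $z=x-y$, Assumptions~\ref{as:lip} and~\ref{as:conv} give
\begin{align*}
z\cdot(\nabla U(x)-\nabla U(y))&\ge\sum_i\big(K|z^i|^2-2LR^2\big)-\frac1{2n}\sum_{i,j}\big(K'|z^i-z^j|^2+JR^2\big)\\
&\ge\kappa|z|^2-2n\Lambda R^2.
\end{align*}
Hence $U\in\mathcal C(\kappa/2,\,2R\sqrt{n\Lambda/\kappa})$ on $\R^{dn}$. Apply \eqref{eq:P} to this class, and then Banach's fixed point theorem.

(c) For the same class, Lemmas~\ref{lem:free} and~\ref{lem:one}(a) give $|q_T(x,v)-q_T(0,v)|\le(1-c_0)|x|+C\sqrt n$. Lemma~\ref{lem:free} also gives $|q_T(0,v)|\le\frac87T|v|+T^2\sqrt n\,|\nabla V(0)|$. The moment bounds follow from Minkowski's inequality and Fatou's lemma, since the moments of $\|\xi\|$ are bounded in $n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tagged}]
In each step, couple the $i$-th velocities as in Section~\ref{sec:coupling} and make all other velocities equal. Let $r_l$ and $\hat r_l$ refer to particle $i$ in step $l$, and put $n_l=N_i(\bX_l-\bY_l)\ge r_l$. By Lemma~\ref{lem:free}, the $N_i$-distance is at most $\frac87(n_l+\hat r_l)$ throughout step $l$. The uniform variables are independent of $\xi$, so Lemma~\ref{lem:one}(b) gives
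\[
n_{l+1}\le3n_l+3T|\xi^i_l|,\qquad \E[n_{l+1}\,|\,\xi]\le4(1+|\xi^i_l|)^2\,\E[n_l\,|\,\xi].
\]
Since $n_0=s$, the last two claims follow. By Lemmas~\ref{lem:one}(c) and~\ref{lem:system}(a),
\[
\E f(r_{l+1})\le(1-c_1)\E f(r_l)+\frac Cn\E n_l.
\]
Iterating this proves the first claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lln}]
(a) Realize the data on one probability space so that they converge in $L^1$. By induction it suffices to treat one step. Let $(q_t,z_t)$ be the limiting solution. Its integrands in \eqref{eq:system} are continuous $L^1$-valued functions of $s$. So it solves the equations with $\lambda_h$ up to a quadrature error that tends to zero uniformly in $t$.

Apply Lemma~\ref{lem:free} in $L^1$ to the difference of the solutions, with this error subtracted. This shows that the approximating positions $\tilde q_t$ converge to $q_t$ uniformly in $t$. Since $\nabla^2V$ and $\nabla^2\Psi$ are bounded and continuous, $(\mathbf A(\tilde q_s)-\mathbf A(q_s))z_s\to0$ in $L^1$, uniformly in $s$. A second application of the lemma gives the convergence of $z_t$. For $h=0$, use also $p_T=\xi_l-\int_0^T\mathbf F(q_s)\rmd s$.

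(b) By the weak law of large numbers, the empirical measure of the points $(x^j,\xi^j)$ converges weakly to $\sigma\otimes\gamma$ in probability. Its second moments are bounded in probability, so it converges in $\W_1$, and (a) applies. The last claim follows from Lemma~\ref{lem:system}(c), since $\|\xi_l\|\to\sqrt d$ in probability.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Let $\phi_t=V+\Psi*\Law(q_t)$, and let $\Phi_t$ be the flow of $\dot q=p$, $\dot p=-\nabla\phi_t(q)$. It is a bi-Lipschitz, volume-preserving $C^1$ diffeomorphism, and $(q_t,p_t)=\Phi_t(q_0,p_0)$.

(a) The final position is a bi-Lipschitz function of the initial velocity. So $\T\sigma$ has a bounded density, and $\F(\T\sigma)$ is finite. The entropy of $(q_t,p_t)$ is conserved, and so is the energy
\[
\E\big[|p_t|^2/2+V(q_t)+\Psi(q_t-q_t')/2\big].
\]
Up to the same additive constant, their sum equals $\F(\sigma)$ at time $0$ and $\F(\T\sigma)+D(\sigma)$ at time $T$.

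(b) Talagrand's inequality \cite{Tal} states that $\W_2(\nu,\gamma)^2\le2H(\nu|\gamma)$. Applied conditionally on $q_T$, it gives $\xi\sim\gamma$, independent of $q_T$, with $\E|p_T-\xi|^2\le2D(\sigma)$. The nonlinear dynamics started from $(q_T,-p_T)$ ends with law $\sigma$, by time reversal. Started from $(q_T,-\xi)$, it ends with law $\T^2\sigma$. Compare the two by Lemma~\ref{lem:free} in $L^1$.

(c) Approximate $\sigma$ by empirical measures. Lemma~\ref{lem:lln}(b) then shows that the second moments of $\T^m\sigma$ are bounded. So the sequence is relatively compact, and $\F$ is bounded below along it. By (a), $D(\T^m\sigma)\to0$. By Lemma~\ref{lem:lln}(a) and the joint lower semicontinuity of relative entropy, $D$ vanishes at every limit point. It remains to show that $D(\sigma)=0$ forces $\sigma$ to be critical.

If $D(\sigma)=0$, then $\Phi_T$ maps $\sigma\otimes\gamma$ to $\sigma'\otimes\gamma$, where $\sigma'=\T\sigma$. Since $\sigma'$ has a density, so does $\sigma$. Parametrize trajectories by their endpoints $(\sx,\sy)$. The initial and final velocities $\sv,\sv'$ are Lipschitz $C^1$ functions of $(\sx,\sy)$, and
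\[
\sigma(\sx)\gamma(\sv)=\sigma'(\sy)\gamma(\sv')\quad\text{for almost all }(\sx,\sy).
\]
Freezing a suitable $\sy$ shows that $\log\sigma$ has a $C^1$ version whose gradient grows at most linearly. Freezing $\sx$ shows the same for $\sigma'$. The density of $(q_t,p_t)$ is thus $e^{-S_t}$, where $S_t=S_0\circ\Phi_t^{-1}$ is $C^1$.

Call the solutions of $\ddot\zeta=-\nabla^2\phi_t(q_t)\zeta$ Jacobi fields. Let $y_t$ be the one with $y_0=p_0$ and $\dot y_0=\nabla\log\sigma(q_0)$. For every Jacobi field $\zeta$, the quantities
\[
y_t\cdot\dot\zeta_t-\dot y_t\cdot\zeta_t\qquad\text{and}\qquad\nabla S_t(q_t,p_t)\cdot(\zeta_t,\dot\zeta_t)
\]
are constant in $t$ and agree at $t=0$. Hence $y_t=\nabla_\sv S_t(q_t,p_t)$. In particular $y_T=p_T$, and integration in the velocity gives $\E[y_t|q_t]=0$. The latter implies $\ddot y=-\mathbf A(q_t)y$.

Differentiating $\dot p=-\mathbf F(q_t)$ shows that $p_t$ solves the same equation. So does $b=p-y$, and $b_0=b_T=0$. Lemma~\ref{lem:free} in $L^1$ gives $\E|\dot b_0|\le\frac17\E|\dot b_0|$. Thus $\dot b_0=-\nabla(\phi_0+\log\sigma)(q_0)$ vanishes. Since $\sigma$ is positive, it is critical.
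\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Let $\bar\phi=V+\Psi*\bar\mu$. In each step, $q_t$ moves in the potential $\bar\phi$, and $(q_t,p_t)\sim\bar\mu\otimes\gamma$. We study the adjoint dynamics with a linearized form of the functional ``entropy plus Fisher information'' used in \cite{Mon22}.

\emph{Step 1: the adjoint dynamics.} Let $\varphi$ be a test function on $\R^d$. Let $b_t$, a bounded function of $(q_0,p_0)$, solve
\[
\ddot b=-\mathbf A(q_t)b,\qquad b_T=0,\qquad \dot b_T=-\nabla\varphi(q_T).
\]
With $\psi_t(\sy)=\E[\nabla\Psi(\sy-q_t)\cdot b_t]$, this reads $\ddot b=-\nabla^2\bar\phi(q_t)b+\nabla\psi_t(q_t)$. Using the flow of $\bar\phi$, define $C^1$ functions $G_t$ on $\R^{2d}$ by
\[
G_t(q_t,p_t)=\varphi(q_T)+\int_t^T\psi_s(q_s)\,\rmd s.
\]
For a Jacobi field $\zeta$, the derivative of $b\cdot\dot\zeta-\dot b\cdot\zeta$ is $-\nabla\psi_s(q_s)\cdot\zeta_s$. Integrating over $[t,T]$ shows that
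\[
\nabla_\sv G_t(q_t,p_t)=b_t,\qquad \nabla_\sx G_t(q_t,p_t)=-\dot b_t.
\]

Put $\bar G_t=\int G_t(\cdot,\sv)\gamma(\rmd\sv)$ and $\mathcal L\varphi=\bar G_0$. This is a test function, with $\nabla\mathcal L\varphi(q_0)=-\E[\dot b_0|q_0]$. Since $\mathbf A(q_t)$ is symmetric, $\E[b\cdot\dot z-\dot b\cdot z]$ is constant. Moreover, $\dot z_0=0$ and $p_0$ is independent of $(q_0,z_0)$. Hence
\begin{equation}\label{eq:dual}
\E[\nabla\varphi(q_T)\cdot z_T]=\E[\nabla\mathcal L\varphi(q_0)\cdot z_0].
\end{equation}

\emph{Step 2: a conserved quantity.} Let $\chi\in L^2(\bar\mu)$ be centred. Differentiate the covariance of $G_t(q_t,p_t)$ and $\K\chi(q_t)$, and integrate by parts in $p_t$. This gives
\[
\frac{\rmd}{\rmd t}\langle\bar G_t,\K\chi\rangle=-\langle\psi_t,\K\chi\rangle+\E[b_t\cdot\nabla\K\chi(q_t)]=-\langle\psi_t,\K\chi\rangle-\langle\psi_t,\chi\rangle,
\]
where the last step uses that $\nabla\Psi$ is odd. So the symmetric operator $\mathcal B=(I+\K)^{-1}\K$ satisfies $\frac{\rmd}{\rmd t}\mathcal B\bar G_t=-\psi_t$. Since $t\mapsto\bar G_t$ is continuous in $L^2(\bar\mu)$, it follows that
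\[
\frac{\rmd}{\rmd t}\langle\bar G_t,\mathcal B\bar G_t\rangle=-2\langle\bar G_t,\psi_t\rangle=\frac{\rmd}{\rmd t}\Var G_t(q_t,p_t).
\]
Put $Q(\varphi)=\langle\varphi,(I+\K)^{-1}\varphi\rangle=\langle\varphi,(I-\mathcal B)\varphi\rangle$. Comparing the times $0$ and $T$, we find
\begin{equation}\label{eq:Q}
Q(\varphi)-Q(\mathcal L\varphi)=\E\Var\big(G_0(q_0,p_0)\,\big|\,q_0\big)\ge\big\|\E[b_0|q_0]\big\|_2^2.
\end{equation}
The last step is Bessel's inequality, since $\E[b_0|q_0]=\E[p_0\,G_0(q_0,p_0)|q_0]$.

\emph{Step 3: decay.} Write $\mathcal I(\varphi)=\int|\nabla\varphi|^2\rmd\bar\mu$. Lemma~\ref{lem:free}, applied backwards in time, gives $\|b_t\|_2\le\frac87T\,\mathcal I(\varphi)^{1/2}$. Since $b_T=0$,
\[
\|b_0+T\dot b_0\|_2=\Big\|\int_0^T(T-s)\mathbf A(q_s)b_s\,\rmd s\Big\|_2\le\tfrac17T\,\mathcal I(\varphi)^{1/2}.
\]
Conditioning on $q_0$ and using \eqref{eq:Q}, we obtain
\[
\mathcal I(\mathcal L\varphi)+\frac2{T^2}Q(\mathcal L\varphi)\le\frac2{49}\mathcal I(\varphi)+\frac2{T^2}Q(\varphi).
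\]
We have $\sx\cdot\nabla\bar\phi(\sx)\ge|\sx|$ for large $|\sx|$, and this implies a Poincar\'e inequality for $\bar\mu$ \cite{BBCG}. Together with (S), it gives $0\le Q\le C\mathcal I$. So $\mathcal L$ decreases $\mathcal I+2Q/T^2$ by a fixed factor, and $\mathcal I(\mathcal L^l\varphi)\le Ce^{-2c_2l}\mathcal I(\varphi)$ for some $c_2>0$.

Step 1 also works with a terminal time $t\le T$. It gives a test function $\varphi_t$ with $\E[\nabla\varphi(q_t)\cdot z_t]=\E[\nabla\varphi_t(q_0)\cdot z_0]$. Lemma~\ref{lem:free} in $L^\infty$ shows that $\Lip(\varphi_t)\le2\Lip(\varphi)$. Applying \eqref{eq:dual} $l$ times, we get in step $l$
\[
|\E[\nabla\varphi(q_t)\cdot z_t]|=|\E[\nabla\mathcal L^l\varphi_t(x)\cdot v]|\le Ce^{-c_2l}\Lip(\varphi).
\]
Now take $\varphi=-e\cdot\nabla\Psi(\sy-\cdot)$ for unit vectors $e$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Steps 1 and 2 take place in the setting of Lemma~\ref{lem:linear}. There, $X_l=X_l(x,\xi)$ is the exact HMC chain of the potential $\bar\phi$. Let $P$ be its kernel.

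\emph{Step 1: choice of $k$.} In step $l$, $z_t$ solves the Jacobi equation with a force of size at most $E_l$. By Lemma~\ref{lem:free},
\[
Z_{l+1}=\partial_xq_T(X_l,\xi_l)Z_l+e_l,\qquad |e_l|\le T^2E_l.
\]
For Lipschitz $\varphi$ we have $\nabla P\varphi(\sx)=\E[\partial_xq_T^\top\nabla\varphi(q_T)]$, because $q_T$ has a density. Condition successively on the past and use \eqref{eq:P}. For every value of $(x,v)$ and every $\varphi$ with $\Lip(\varphi)\le1$, this yields
\begin{equation}\label{eq:alphak}
\int\nabla\varphi(X_k)\cdot Z_k\,\gamma(\rmd\xi)\le M_1e^{-c_1k}+M_1T^2\sum_{l<k}e^{-c_1(k-1-l)}E_l.
\end{equation}
By Lemma~\ref{lem:linear}, we can fix $k$ so that the right-hand side is at most $\alpha/2$ for all laws of $(x,v)$.

\emph{Step 2: a divergence-free control.} Let $\mathcal D$ be the span of the fields $u=\chi(x,v)w(\xi)/\gamma(\xi)$, where $\chi$ is bounded and continuous, and $w\in C_c^\infty(\R^{dk};\R^{dk})$ is divergence-free. Each $u\in\mathcal D$ is bounded and continuous, and
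\begin{equation}\label{eq:div}
\int u\cdot\nabla_\xi G\,\gamma(\rmd\xi)=0\qquad\text{for all }G\in C^1(\R^{dk}).
\end{equation}
We claim that some $u\in\mathcal D$ satisfies $\E|Z_k+\partial_\xi X_k\,u|<\alpha$.

By the Hahn--Banach theorem, the infimum over $u$ equals $\E[\Gamma\cdot Z_k]$ for some $\Gamma=\Gamma(x,v,\xi)$ with $|\Gamma|\le1$ and $\E[\Gamma\cdot\partial_\xi X_k\,u]=0$ for all $u\in\mathcal D$. Test this against a countable dense family of fields $w$. For almost every $(x,v)$, the bounded field $\partial_\xi X_k^\top\Gamma$ is then curl-free in the sense of distributions. Hence it is the gradient of a Lipschitz function $G(\xi)$.

Change variables from $\xi$ to $(\xi_0,\dots,\xi_{k-2},X_k)$, which is a bi-Lipschitz diffeomorphism. The relation $\rmd G=\Gamma\cdot\rmd X_k$ says that $G=\varphi(X_k)$ and $\Gamma=\nabla\varphi(X_k)$ almost everywhere. Here $\varphi$ depends on $(x,v)$, and $\Lip(\varphi)\le1$. By \eqref{eq:alphak}, $\E[\Gamma\cdot Z_k]\le\alpha/2$. This proves the claim.

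In each step, $\zeta_t=\partial_\xi q_t\,u$ is a Jacobi field. By \eqref{eq:div}, $\E[\nabla^2\Psi(\sy-q_t)\zeta_t]=0$ for all $\sy$, so $\ddot\zeta=-\mathbf A(q_t)\zeta$. Therefore $Z_k+\partial_\xi X_k\,u$ is exactly the output of \eqref{eq:system} for the data $(x,v,\xi,u)$.

\emph{Step 3: the particle system.} Suppose that no $\delta$ works for this $k$. Then the asserted inequality fails along a sequence with $n\to\infty$, $h\to0$, $\|x\|\le B$ and $\sigma_x\to\bar\mu$. Choose unit vectors $v^j$ such that
\[
|\nabla\pi_h^kg|_\av(x)=\frac1n\sum_jv^j\cdot\nabla_j\pi_h^kg(x).
\]
Along a subsequence, the empirical measure of the points $(x^j,v^j)$ converges. Take the control $u$ from Step 2 for the limit law, and put $u^j=u(x^j,v^j,\xi^j)$.

Let $\mathbf Z_k$ be the derivative of $\bX_k$ when the initial point moves in the direction $(v^j)_j$ and the velocities move in the direction $(u^j)_j$. By \eqref{eq:div}, applied to each $\xi^j$ separately, moving the velocities does not change the expectation of $g(\bX_k)$ to first order. Hence
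\[
|\nabla\pi_h^kg|_\av(x)=\frac1n\E[\nabla g(\bX_k)\cdot\mathbf Z_k]\le\Big\|\frac1n\ell^1(\mathbf Z_k)\Big\|_2\,\big(\pi_h^k|\nabla g|_\infty^2(x)\big)^{1/2}.
\]
The variables $\frac1n\ell^1(\mathbf Z_k)$ are uniformly bounded, by Lemma~\ref{lem:free}. By the law of large numbers and Lemma~\ref{lem:lln}(a), they converge in probability to $\E|Z_k+\partial_\xi X_k\,u|<\alpha$. This is a contradiction.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of the explicit contraction result}\label{sec:pf1}
\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
By Lemmas~\ref{lem:free} and~\ref{lem:one}(b),
\[
\E\max_{s\le T}\ell^1(z_s)\le\tfrac87\sum_i(r^i+\E\hat r^i)=\tfrac{16}7\ell^1(x,y).
\]
Lemmas~\ref{lem:system}(a) and~\ref{lem:one}(c), together with $f'\le5/4$, now give
\[
\E\rho(\bX,\bY)-\rho(x,y)\le-\Big(\tfrac14\beta\kappa-\tfrac{160}{49}\epsilon\tilde L\Big)T^2\ell^1(x,y)\le-\tfrac18\beta\kappa T^2\ell^1(x,y).
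\]
Since $\ell^1\ge\frac45\rho$, this is the first claim. Iterating it and using $\beta\ell^1\le\rho\le\frac54\ell^1$ gives the second.
\end{proof}

\subsection{Sufficiency of condition (S)}\label{sec:pf2}
\begin{proof}[Proof of Theorem~\ref{thm:main}, (a)$\Rightarrow$(b)]
Choose $p\ge1$ with $(1-c_0)^p\le1/4$, and let $\mathcal V(x)=(1+\|x\|)^p$. By Lemma~\ref{lem:system}(c) and Minkowski's inequality, there is $B\ge B_0$, independent of $n$ and $h$, such that
\begin{equation}\label{eq:drift}
\tfrac87\,\pi_h\mathcal V(x)\le\tfrac13\mathcal V(x)\qquad\text{for }\|x\|\ge B.
\end{equation}
Put $[g]=\sup_x|\nabla g(x)|_\infty/\mathcal V(x)$. We show that there is $j\in\mathbb N$ such that
\begin{equation}\label{eq:claim}
[\pi_h^mg]\le je^{-m/j}
\end{equation}
for all $n$, $m$, $h\le1/j$ and all test functions with $|\nabla g|_\infty\le1$. Since $\mathcal V$ is convex, integration along a segment and Kantorovich duality then give (b).

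\emph{Step 1: a sequence of counterexamples.} Suppose that \eqref{eq:claim} fails for every $j$, for some $n_j$, $h_j$ and $g_j$. Let $m_j$ be the first $m$ at which it fails. Then $h_j\to0$. Moreover, $m_j\to\infty$ by \eqref{eq:grad}, and $n_j\to\infty$ by Lemma~\ref{lem:system}(b). For $l\le m_j$ put
\[
g_{j,l}=\pi_{h_j}^{m_j-l}g_j\big/[\pi_{h_j}^{m_j}g_j].
\]
Then $g_{j,l}=\pi_{h_j}^kg_{j,l+k}$ and $[g_{j,0}]=1$. The minimality of $m_j$ gives $[g_{j,l}]\le e^{l/j}$.

For large $j$, \eqref{eq:grad} and \eqref{eq:drift} show that $|\nabla g_{j,0}|_\infty\le\frac12\mathcal V$ on $\{\|x\|\ge B\}$. So there is $x_j$ with $\|x_j\|\le B$ and $|\nabla g_{j,0}(x_j)|_\infty\ge\frac12$. Pass to a subsequence along which $\sigma_{x_j}\to\sigma_0$, and let $\sigma_l=\T^l\sigma_0$. By Lemma~\ref{lem:energy}(c) and (S), $\sigma_l\to\bar\mu$. Define
\[
A_l=\lim_{\delta\downarrow0}\,\limsup_{j\to\infty}\,\sup_{\G_{n_j}(\sigma_l,\delta)}|\nabla g_{j,l}|_\infty,
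\]
and define $A_l'$ in the same way with $|\cdot|_\av$. Then $A_0\ge\frac12$ and $A_l'\le A_l\le(1+B)^p$.

\emph{Step 2: three inequalities.} Each of $A_l$ and $A_l'$ is a limit, along a subsequence, of values at points $y_j$ with $\|y_j\|\le B$ and $\sigma_{y_j}\to\sigma_l$. Start the chain at $y_j$, and fix $k\ge1$ and $\delta\in(0,1)$. By Lemma~\ref{lem:lln}(b), with probability tending to one,
\begin{equation}\label{eq:good}
\bX_k\in\G_{n_j}(\sigma_{l+k},\delta/2)\qquad\text{and}\qquad\|\bX_k\|\le B-1.
\end{equation}
All moments of $\mathcal V(\bX_k)$ are bounded in $j$, and $|\nabla g_{j,l+k}|_\infty\le e^{(l+k)/j}\mathcal V$. So the complementary event contributes nothing in the limit. Thus \eqref{eq:grad} gives
\begin{equation}\label{eq:i}
A_l\le\tfrac87A_{l+1}.
\end{equation}
In the same way, Lemma~\ref{lem:spread} shows that for every $\alpha>0$ there are $k(\alpha)$ and $l(\alpha)$ with
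\begin{equation}\label{eq:ii}
A_l'\le\alpha A_{l+k(\alpha)}\qquad\text{for all }l\ge l(\alpha).
\end{equation}
We claim further that, with $\Xi$ from Lemma~\ref{lem:tagged} and $C_k'=2\E\Xi$,
\begin{equation}\label{eq:iii}
A_l\le M_1e^{-c_1k}A_{l+k}+C_k'A'_{l+k}.
\end{equation}

To see this, displace any one particle $i$ of $y_j$ by a distance $s\le1$, and use the coupling of Lemma~\ref{lem:tagged}. Write $g=g_{j,l+k}$ and $\G=\G_{n_j}(\sigma_{l+k},\delta)$. Let $\mathcal E$ be the event that \eqref{eq:good} holds and $\Xi\le\delta\sqrt{n_j}/2$. It depends only on $\xi$, and its probability tends to one.

We have $\|\bX_k-\bY_k\|\le\Xi/\sqrt{n_j}$. So on $\mathcal E$ the segment from $\bX_k$ to $\bY_k$ lies in $\G$, and
\[
|g(\bX_k)-g(\bY_k)|\le|\bX^i_k-\bY^i_k|\,\sup_\G|\nabla g|_\infty+2N_i(\bX_k-\bY_k)\,\sup_\G|\nabla g|_\av.
\]
On the complement, conditioning on $\xi$ gives
\[
\E\big[|g(\bX_k)-g(\bY_k)|;\mathcal E^c\big]\le s\,e^{(l+k)/j}\,\E\big[\Xi\,(1+\|\bX_k\|+\Xi)^p;\mathcal E^c\big].
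\]
The last expectation does not depend on $s$, and it tends to zero as $j\to\infty$ by Cauchy--Schwarz. Add the two contributions and divide by $s$. Letting $s\to0$, then $j\to\infty$, then $\delta\to0$ proves \eqref{eq:iii}.

\emph{Step 3: conclusion.} Choose $k$ with $M_1e^{-c_1k}\le\frac14$, and then $\alpha=1/(4C_k')$. For $l\ge l(\alpha)$, \eqref{eq:ii} and \eqref{eq:iii} give
\[
A_l\le\tfrac14A_{l+k}+\tfrac14A_{l+k+k(\alpha)}.
\]
Since $(A_l)$ is bounded, it follows that $A_l=0$ for all $l\ge l(\alpha)$. Then \eqref{eq:i} forces $A_0=0$, which contradicts $A_0\ge\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (b)$\Rightarrow$(c)$\Rightarrow$(d)]
Integrate \eqref{eq:new} over $y\sim\mu_h$, using $\ell^1(x,y)\le n(\|x\|+\|y\|)$ and Lemma~\ref{lem:system}(c). This bounds $\W_{\ell^1}(\delta_x\pi_h^m,\mu_h)$ by $Cne^{-cm}(1+\|x\|)^{p+1}$. Lemma~\ref{lem:system}(c) alone bounds it by $Cn(1+\|x\|)$. The geometric mean with weights $1/p$ and $1-1/p$ is at most $Ce^{-cm/p}(n+|x|^2)$. Integrating over $x\sim\nu$ gives (c), and (d) is a special case.
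\end{proof}

\subsection{Necessity of condition (S)}\label{sec:pf3}
\begin{proof}[Proof of Theorem~\ref{thm:main}, (d)$\Rightarrow$(a)]
Approximate $\sigma,\sigma'\in\mathcal P_2$ by empirical measures of $n_j$ points, with converging second moments. We have $\W_1(\sigma_x,\sigma_y)\le\ell^1(x,y)/n$. So (d), the triangle inequality and Lemma~\ref{lem:lln}(b) give
\begin{equation}\label{eq:nonlin}
\W_1(\T^m\sigma,\T^m\sigma')\le Me^{-cm}\Big(2+\int|\sx|^2\,\rmd(\sigma+\sigma')\Big).
\end{equation}
Critical points exist and are fixed by $\T$. Hence there is exactly one, say $\bar\mu$.

Suppose that $I+\K$ is not positive. Then $\K$ has a centred, normalized eigenfunction $\chi$ with eigenvalue at most $-1$. It is Lipschitz, since it lies in the range of $\K$. Let $\sigma_s\propto e^{s\chi}\bar\mu$. For small $s>0$,
\[
\W_1(\sigma_s,\bar\mu)\ge\frac{\sigma_s(\chi)}{\Lip(\chi)}\ge\frac{s}{2\Lip(\chi)}.
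\]
By \eqref{eq:expand},
\[
\F(\sigma_s)-\F(\bar\mu)=\frac{s^2}2\langle\chi,(I+\K)\chi\rangle+O(s^3)\le Cs^3.
\]
Also by \eqref{eq:expand}, $\F(\sigma)\ge\F(\bar\mu)-\frac J2\W_1(\sigma,\bar\mu)^2$ for every $\sigma$. Since $\T^m\sigma_s\to\bar\mu$, Lemma~\ref{lem:energy}(a) gives $\sum_lD(\T^l\sigma_s)\le Cs^3$. Now Lemma~\ref{lem:energy}(b), Cauchy--Schwarz and \eqref{eq:nonlin} yield
\[
\W_1(\sigma_s,\bar\mu)\le2T\sum_{l<m}\sqrt{D(\T^{2l}\sigma_s)}+\W_1(\T^{2m}\sigma_s,\bar\mu)\le C\sqrt{ms^3}+Ce^{-2cm}.
\]
For $m=\lceil s^{-1/2}\rceil$ the right-hand side is $o(s)$. This contradicts the lower bound.
\end{proof}

\subsection{Proof of the bias bound}\label{sec:pf4}
\begin{proof}[Proof of Corollary~\ref{cor:bias}]
Let $q_t$ and $\tilde q_t$ be the exact and the Verlet trajectory, both started from $(x,\xi)\sim\mu\otimes\gamma$. Since $\mu\pi_0=\mu$ and $\mu\pi_h^m\to\mu_h$, \eqref{eq:new} gives
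\[
\W_{\ell^1}(\mu,\mu_h)\le\sum_{m\ge0}\W_{\ell^1}(\mu\pi_0\pi_h^m,\mu\pi_h\pi_h^m)\le\frac M{1-e^{-c}}\,\E\big[(1+\|q_T\|+\|\tilde q_T\|)^p\,\ell^1(q_T,\tilde q_T)\big].
\]
For a grid time $t$, let $e_t$ be the error of the trapezoidal rule for $s\mapsto(t-s)\nabla U(q_s)$ on $[0,t]$. Subtracting the two versions of \eqref{eq:flow} gives $\ell^1(q_T,\tilde q_T)\le\frac87\max_t\ell^1(e_t)$.

Put $\Theta=1+\|x\|+\|\xi\|$. By Lemma~\ref{lem:free}, $\|q_s\|$, $\|\tilde q_s\|$, $\|\dot q_s\|$ and $\|\ddot q_s\|$ are at most $C\Theta$. So the integrand has a derivative of $\ell^1$-norm at most $Cn\Theta$, and $\ell^1(e_t)\le Chn\Theta$. With bounded third derivatives, its second derivative has $\ell^1$-norm at most $Cn\Theta^2$, and $\ell^1(e_t)\le Ch^2n\Theta^2$. The moments of $\Theta$ are bounded in $n$ by Lemma~\ref{lem:system}(c).
\end{proof}

\appendix
\section{A phase transition at infinity}\label{app}

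\begin{proof}[Proof of Proposition~\ref{prop:weight}]
Let $d=1$, $\epsilon=1$ and $W(\sx)=-2\cos(\omega\sx)$, so that $\Psi(\sx)=-4\cos(\omega\sx)$.

Consider first $V_0(\sx)=\sx^2/2$. The measure $\sigma_b\propto e^{-V_0+b\cos(\omega\,\cdot)}$ is critical if $b=4\int\cos(\omega\sx)\,\sigma_b(\rmd\sx)$. The right-hand side lies in $(-4,4)$. At $b=\pm1$ it tends to $\pm4I_1(1)/I_0(1)$ as $\omega\to\infty$, where $I_0,I_1$ are modified Bessel functions and $4I_1(1)/I_0(1)>1$. So we can fix $\omega$ such that there is a solution in $(1,4)$ and another in $(-4,-1)$. Then (S) fails for $(V_0,W)$.

Next let $V=V_0+\tau\chi$, where $\chi\in C_c^\infty((-1,1))$ has a unique global minimum, at $0$. Assumptions~\ref{as:lip} and~\ref{as:conv} hold for both models. Put $S(\sx)=(\cos\omega\sx,\sin\omega\sx)$ and $\nu_b\propto e^{-V+b\cdot S}$ for $b\in\R^2$. The critical points of $(V,W)$ are the measures $\nu_b$ with $|b|\le4$ and $b=4\nu_b(S)$.

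As $\tau\to\infty$, $\nu_b$ concentrates at $0$, uniformly for $|b|\le4$. Fix $\tau$ so large that the covariance matrix of $S$ under $\nu_b$ has norm at most $1/8$ on this disc. Then $b\mapsto4\nu_b(S)$ is a contraction of the disc, and $\K\ge-\frac12I$ at its fixed point. So (S) holds for $(V,W)$.

Let $T$ satisfy \eqref{eq:T} for $(V,W)$. Then it also does so for $(V_0,W)$, and $T\le1/2$. Suppose that exact HMC for $(V,W)$ satisfies \eqref{eq:old} with dimension-free constants. Fix $n,m,x,y$, and shift all particles of $x$ and $y$ by $b\in\R$. For the model $(V_0,W)$, this shifts every particle by $b(\cos T)^l\cos t$ at time $t$ of step $l$. So for fixed velocities and large $b$, all particles avoid $[-1,1]$ during $m$ steps, and the chains of the two models coincide.

Shift the final positions back and let $b\to\infty$. Since $\W_{\ell^1}$ is lower semicontinuous under weak convergence, \eqref{eq:old} holds for $(V_0,W)$ with the same constants. By Lemma~\ref{lem:system}(c), this gives statement (d) of Theorem~\ref{thm:main} for $(V_0,W)$. That is impossible, because (S) fails for this model.
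\end{proof}

\end{document}
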